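\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{{\rm d}}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A variance bound for the quantization error of log-concave random vectors with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the variance of the squared error of any centroidal quantizer of a log-concave random vector $X$ in $\R^n$ in terms of the covariance matrices of its cells. The constant is sharp, and the case of a single cell is the thin-shell inequality. The bound yields a finite blocklength theory of lossy compression that needs no independence, no stationarity and no normalization of the covariance.

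Specifically, under squared-error distortion the rate-dispersion of $X$ is at most $2n$ at every distortion level, and $2$ cannot be replaced by a constant below $1$. This extends the concentration of the information content of log-concave vectors to lossy compression.

We also establish a threshold phenomenon that does not depend on the dimension. If a code meets distortion $D$ with probability $\delta$, then $O(\frac1{\delta\eta}\log\frac1\eta)$ additional bits suffice to meet distortion $(1+\eta)D$ with probability $1-\delta$. The dependence on $\eta$ is optimal up to the logarithm.

As a consequence, the strong converse holds for every log-concave source, and the rate-distortion function equals the convex envelope of the optimal fixed-length rate up to $o(n)$, uniformly over the class.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The rate-distortion function of a random vector $X$ in $\R^n$ under squared-error distortion,
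\begin{equation}
R_X(D)\triangleq\inf_{P_{Y|X}\colon \E|X-Y|^2\le D} I(X;Y),
\end{equation}
lies between the Shannon lower bound and the Gaussian upper bound:
\begin{equation}\label{sandwich}
h(X)-\frac n2\log\frac{2\pi eD}{n}\ \le\ R_X(D)\ \le\ \frac n2\log^+\frac{\tr K_X}{D}.
\end{equation}
Here $h$ is the differential entropy, $K_X$ is the covariance matrix, and logarithms are natural. Marsiglietti and Kostina \cite{MK} controlled the gap in \eqref{sandwich} for \emph{log-concave} sources, including vectors with dependent coordinates, by bounding $h(X)$ from below in terms of moments. That entropy question is now largely settled. The sharp scalar bounds are in \cite{MNT,MNR}, and the slicing theorem \cite{KL} makes the vector bound dimension-free. The sharp inequality $h(X)\ge n+\frac12\log\det K_X$ was announced in \cite{OAI}. The best constant for symmetric vectors is still open \cite{KM}, and we do not address it.

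These results evaluate $R_X(D)$, but they do not say that $R_X(D)$ governs the performance of codes. The operational quantity is
\begin{equation}
M^\star(D,\eps)\triangleq\min\left\{|\mathcal C|\colon \mathcal C\subset\R^n,\ \Prob\left[\dist(X,\mathcal C)^2>D\right]\le\eps\right\}.
\end{equation}
For memoryless sources, under regularity conditions \cite{IK,KV},
\begin{equation}\label{second-order}
\log M^\star(D,\eps)=R_X(D)+\sqrt{V}\,Q^{-1}(\eps)+O(\log n).
\end{equation}
Here $Q$ is the Gaussian tail function, and the \emph{rate-dispersion} $V$ is the variance of the \emph{tilted information}, whose definition is recalled in Section~\ref{subsec:disp}. A similar expansion holds for the Gauss--Markov source \cite{TK}, and the strong converse holds for stationary ergodic sources \cite{Kieffer}. Without some hypothesis, all of this fails. For an equal mixture of $\mathcal N(0,I_n)$ and $\mathcal N(0,4I_n)$, the rate $\log M^\star(n/2,\eps)$ changes by order $n$ as $\eps$ crosses $\frac12$. One may ask whether log-concavity alone can take the place of ergodicity.

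Two extreme cases suggest that it can. As $D\to0$, the tilted information behaves like the information content $-\log f_X(X)$. Bobkov and Madiman \cite{BM} proved that the latter concentrates when $X$ is log-concave, and the sharp bound is \cite{Nguyen,Wang,FMW}
\begin{equation}\label{varentropy}
\Var\left[\log f_X(X)\right]\le n .
\end{equation}
At rate zero, the tilted information is an affine function of $|X-\E X|^2$. Its concentration is the thin-shell theorem of Klartag and Lehec \cite{KLthin}, whose sharp form is due to Chen and Klartag \cite{CK} and, for general covariance, to Letwin \cite{Letwin}:
\begin{equation}\label{thin}
\Var\left[|X-\E X|^2\right]\le 8\|K_X\|_\HS^2 .
\end{equation}

In this paper we treat all distortion levels at once. We show that if a quantizer $Y$ of a log-concave vector $X$ satisfies the nearest-neighbor and centroid conditions, then (see Theorem~\ref{main} and Corollary~\ref{lloyd} in Section~\ref{sec:main} below)
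\begin{equation}\label{intro-main}
\Var\left[|X-Y|^2\right]\le 8\,\E\|K_{X|Y}\|_\HS^2,
\end{equation}
where $K_{X|Y}$ is the conditional covariance matrix. Applying \eqref{thin} in each cell only controls the fluctuations within cells. The content of \eqref{intro-main} is that the fluctuations between cells cost nothing more. The same argument applies to the optimal test channel, and gives (Theorem~\ref{dispersion})
\begin{equation}\label{intro-disp}
V\le 2n
\end{equation}
for every log-concave source and every distortion level.

To our knowledge, no bound of the form $V\le Cn$ was known for this class. The Poincar\'e inequality, even with the dimension-free constant given by the recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}), yields only $V\le Cn\|K_X\|_{\rm op}|R_X'(D)|$. This deteriorates at high resolution and for ill-conditioned sources.

Our main application concerns fixed-length codes. We prove that for $\delta<\frac12$ and $\eta\le\frac12$ (Theorem~\ref{threshold}),
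\begin{equation}\label{intro-thr}
\log M^\star\big((1+\eta)D,\delta\big)\le\log M^\star(D,1-\delta)+\frac{C}{\delta\eta}\log\frac9\eta .
\end{equation}
The last term depends on neither the dimension, the rate, nor the source. It follows that for fixed $\eps,\eps'$, the rates $\log M^\star(D,\eps)$ and $\log M^\star(D,\eps')$ differ by $O(\sqrt{n\log n})$. Finally, we show that the convex envelope of $D\mapsto\log M^\star(D,\eps)$ equals $R_X(D)$ up to $O(n^{2/3}\log^{1/3}n)$ (Theorem~\ref{coding}). We have not been able to remove the convex envelope in general.

Section~\ref{sec:main} states and discusses the results. The variance bound is proved in Section~\ref{sec:var}, the bounds on the rate-dispersion in Section~\ref{sec:disp}, the threshold theorem in Section~\ref{sec:thr}, and the coding theorem in Section~\ref{sec:coding}.

\section{Main results}
\label{sec:main}

\subsection{A variance bound for the quantization error}

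A random vector in $\R^n$, or its law, is called \emph{log-concave} if it has a density $f$ such that $\log f\colon\R^n\to[-\infty,\infty)$ is concave. We write $\|\cdot\|_\HS$ and $\|\cdot\|_{\rm op}$ for the Hilbert--Schmidt and operator norms, and $C,c$ for positive absolute constants. The class of log-concave vectors is invariant under invertible linear maps, so our results apply to any positive definite quadratic distortion measure.

\begin{thm}\label{main}
Let $X$ be a log-concave random vector in $\R^n$, let $Y$ be a random vector in $\R^n$, and let $\varphi\colon\R^n\to\R$ be locally Lipschitz with $\E[\varphi(X)^2]<\infty$. Assume that, almost surely,
\begin{enumerate}
\item[\rm(a)] the conditional law of $X$ given $Y$ is log-concave;
\item[\rm(b)] $\E[X|Y]=Y$;
\item[\rm(c)] $\nabla\varphi(X)=2\left(X-\E[Y|X]\right)$.
\end{enumerate}
Then,
\begin{equation}\label{eq:main}
\Var[\varphi(X)]\le 8\,\E\|K_{X|Y}\|_\HS^2 .
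\end{equation}
\end{thm}

Given points $c_1,\dots,c_N\in\R^n$ and real offsets $w_1,\dots,w_N$, let
\begin{equation}\label{laguerre}
\varphi(x)=\min_{k}\left\{|x-c_k|^2+w_k\right\},
\end{equation}
and let the $k$-th \emph{cell} be the set of $x$ for which $k$ is the smallest minimizing index. The cells are convex, and $\nabla\varphi(x)=2(x-c_k)$ almost everywhere on the $k$-th cell. Theorem~\ref{main} therefore contains the following statement.

\begin{cor}\label{lloyd}
Let $X$ be log-concave, and put $Y=c_k$ when $X$ is in the $k$-th cell. If $\E[X|Y]=Y$, then the function \eqref{laguerre} satisfies \eqref{eq:main}.
\end{cor}

\begin{remark}
With zero offsets, Corollary~\ref{lloyd} is \eqref{intro-main}. It covers every fixed point of Lloyd's algorithm, and in particular every optimal quantizer. Equality holds when $N=1$ and $X$ has independent exponential coordinates, so the constant $8$ is optimal.
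\end{remark}

\subsection{New bounds on the rate-dispersion}
\label{subsec:disp}

For $\lambda>0$, denote
\begin{equation}
F(\lambda)\triangleq\inf_{D>0}\left\{R_X(D)+\lambda D\right\}.
\end{equation}
The dual representation of the rate-distortion function (see e.g.\ \cite{Csiszar}) reads
\begin{equation}\label{dual}
F(\lambda)=\min_q\E[j_q(X)],\qquad j_q(x)\triangleq-\log\int e^{-\lambda|x-y|^2}q(\de y),
\end{equation}
where $q$ ranges over probability measures on $\R^n$. Fix a minimizer $q$ and write $j=j_q$. The optimal test channel is
\begin{equation}\label{test}
P_{Y|X=x}(\de y)=e^{j(x)-\lambda|x-y|^2}q(\de y),
\end{equation}
and we denote its distortion by $D_\lambda=\E|X-Y|^2$. The tilted information of \cite{KV} is $j(X)-\lambda D_\lambda$, and the rate-dispersion is $V=\Var[j(X)]$.

\begin{thm}\label{dispersion}
Let $X$ be a log-concave random vector in $\R^n$, and let $\sigma_1^2,\dots,\sigma_n^2$ be the eigenvalues of $K_X$. Then, for every $\lambda>0$,
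\begin{equation}\label{eq:disp}
\Var[j(X)]\le4\lambda D_\lambda\le2\sum_{i=1}^n\min\{1,2\lambda\sigma_i^2\}\le2n .
\end{equation}
If $X$ has independent standard exponential coordinates, then $\liminf_{\lambda\to\infty}\Var[j(X)]\ge n$.
\end{thm}

The sum in \eqref{eq:disp} is an effective dimension, the one produced by reverse water-filling at level $\frac1{2\lambda}$. Theorem~\ref{dispersion} gives an explicit converse whose second-order term has the same order as in \eqref{second-order}.

\begin{cor}\label{converse}
Let $X$ be a log-concave random vector in $\R^n$. For every $D>0$ and $\delta\in(0,1)$,
\begin{equation}
\log M^\star(D,1-\delta)\ge R_X(D)-2\sqrt{\frac n\delta}-\log\frac2\delta .
\end{equation}
\end{cor}

\subsection{A dimension-free threshold for fixed-length codes}

The next result compares codes with codes, and makes no reference to $R_X$.

\begin{thm}\label{threshold}
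Let $X$ be a log-concave random vector in $\R^n$. For every $D>0$, $\delta\in(0,\frac12)$ and $\eta\in(0,\frac12]$,
\begin{equation}\label{eq:thr}
M^\star\big((1+\eta)D,\delta\big)\le\left(\frac9\eta\right)^{\frac{C_0}{\delta\eta}}M^\star(D,1-\delta),
\end{equation}
where one can take $C_0=6\cdot10^4$.
\end{thm}

Geometrically, if $M$ balls of equal radius cover $1\%$ of a convex body, then $C(\eta)M$ balls of radius larger by a factor $1+\eta$ cover $99\%$ of it. The constant $C(\eta)$ is the same for all bodies, radii and dimensions.

To trade distortion for rate we use a theorem of Rogers \cite{Rogers}:
\begin{equation}\label{rogers}
\text{for $1\le r\le2$, a ball of radius $r$ in $\R^n$ is covered by at most $Cn^{5/2}r^n$ unit balls.}
\end{equation}

\begin{cor}\label{strong}
Let $X$ be a log-concave random vector in $\R^n$. For every $D>0$ and $\delta\in(0,\frac12)$,
\begin{equation}
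0\le\log M^\star(D,\delta)-\log M^\star(D,1-\delta)\le C\left(\sqrt{\frac{n\log(2n)}{\delta}}+\frac1\delta\right).
\end{equation}
\end{cor}

\begin{remark}
For fixed $\delta$, both statements are optimal up to the logarithms. Let $X\sim\mathcal N(0,I_n)$ with $n$ large, let $D=n/2$, and let $r_p$ be the radius of the centered ball of probability $p$. Comparing volumes gives $M^\star((1+\eta)D,\delta)\ge\big(r_{1-\delta}^2/((1+\eta)D)\big)^{n/2}$ for all $\eta\ge0$, while \eqref{rogers} gives $M^\star(D,1-\delta)\le Cn^{5/2}(r_\delta^2/D)^{n/2}$. The logarithm of the ratio is thus at least $c_\delta\sqrt n-n\eta/2-C\log n$ for some $c_\delta>0$. This is of order $\sqrt n$ when $\eta=0$, and of order $1/\eta$ when $n\approx(c_\delta/\eta)^2$.
\end{remark}

\subsection{A source coding theorem for a single log-concave vector}

\begin{thm}\label{coding}
For every $\eps\in(0,1)$ there is a constant $C_\eps$ such that, for every log-concave random vector $X$ in $\R^n$ and every $\lambda>0$,
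\begin{equation}\label{eq:coding}
-C_\eps\sqrt n\ \le\ \inf_{D>0}\left\{\log M^\star(D,\eps)+\lambda D\right\}-F(\lambda)\ \le\ C_\eps\,n^{2/3}\log^{1/3}(2n).
\end{equation}
Consequently, the difference between the lower convex envelope of $\log M^\star(\cdot,\eps)$ and $R_X$ obeys the same bounds at every $D>0$.
\end{thm}

The envelope can be dropped wherever the rate-distortion function is strictly convex in the limit. In the next statement, the vectors $X^{(n)}$ need not be related to one another in any way.

\begin{cor}\label{limit}
For each $n$, let $X^{(n)}$ be a log-concave random vector in $\R^n$. Assume that on an open interval around $d>0$ the functions $t\mapsto\frac1nR_{X^{(n)}}(nt)$ converge pointwise to a finite, strictly convex function $r$. Then, for every $\eps\in(0,1)$,
\begin{equation}
\lim_{n\to\infty}\frac1n\log M^\star_{X^{(n)}}(nd,\eps)=r(d).
\end{equation}
\end{cor}

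\section{Proof of the variance bound}
\label{sec:var}

The proof combines two known tools from convex geometry. The new point is that they are applied to different measures: the first to the source, and the second to its conditional laws.

For a probability measure $\mu$, let $\mathcal H(\mu)$ be the class of locally Lipschitz functions $u$ on $\R^n$ with $u,|\nabla u|\in L^2(\mu)$. For $g\in L^2(\mu)$ with mean zero, set
\begin{equation}
\|g\|_{H^{-1}(\mu)}\triangleq\sup\left\{\int gu\,\de\mu\colon u\in\mathcal H(\mu),\ \int|\nabla u|^2\de\mu\le1\right\}.
\end{equation}
The first tool is due to Barthe and Klartag, and goes back to \cite{K09}.

\begin{lemma}[{\cite[Proposition 10]{BK}}]\label{BK}
Let $\mu$ be a log-concave probability measure, and let $\varphi\in\mathcal H(\mu)$ satisfy $\int\nabla\varphi\,\de\mu=0$. Then,
\begin{equation}
\Var_\mu[\varphi]\le\sum_{i=1}^n\|\partial_i\varphi\|^2_{H^{-1}(\mu)} .
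\end{equation}
\end{lemma}

The second tool is the estimate behind \eqref{thin}. It is due to Chen and Klartag \cite{CK} in the isotropic case and to Letwin \cite{Letwin} in general, and it rests on the Stein kernel of Fathi \cite{Fathi}. We recall the argument in the form we need.

\begin{lemma}\label{stein}
Let $Z$ be a log-concave random vector with law $\nu$. For all $u_1,\dots,u_n\in\mathcal H(\nu)$,
\begin{equation}\label{eq:stein}
\sum_{i=1}^n\Cov\big(Z_i,u_i(Z)\big)\le\sqrt2\,\|K_Z\|_\HS\left(\sum_{i=1}^n\E|\nabla u_i(Z)|^2\right)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
By cutting off and mollifying, we may assume that the $u_i$ are smooth and compactly supported. For such functions, both sides of \eqref{eq:stein} are continuous under weak convergence together with second moments. After convolving $\nu$ with a narrow Gaussian, conditioning on a large ball and translating, we may thus assume that $\nu$ is centered, with density $e^{-U}$ on a ball and zero outside, where $U$ is smooth and convex on $\R^n$.

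Under these assumptions there is a smooth convex function $\psi$ on $\R^n$ such that $\nabla\psi$ pushes the probability measure $m=e^{-\psi}\de x$ forward to $\nu$ \cite{BB,CEK}. Moreover, $H=\nabla^2\psi$ is positive definite and bounded \cite[Theorem 1.1]{K14}, and
\begin{equation}\label{MA}
\log\det H=-\psi+U(\nabla\psi).
\end{equation}
Integration by parts gives $\int H\,\de m=K_Z$ and
\[
\E[Z_iu_i(Z)]=\sum_a\int H_{ia}\,(\partial_au_i)(\nabla\psi)\,\de m .
\]
By the Cauchy--Schwarz inequality, it remains to prove that
\begin{equation}\label{goal}
\int\|H\|_\HS^2\,\de m\le2\|K_Z\|_\HS^2 .
\end{equation}

Define
\[
Lg=\tr(H^{-1}\nabla^2g)-\langle(\nabla U)(\nabla\psi),\nabla g\rangle,\qquad
\Gamma(g)=\langle H^{-1}\nabla g,\nabla g\rangle,
\]
and $\Gamma(H)=\sum_{a,b}\Gamma(H_{ab})$. Differentiating \eqref{MA} once shows that $Lg=e^{\psi}\,{\rm div}(e^{-\psi}H^{-1}\nabla g)$. Differentiating it twice shows that
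\[
LH=-H+H(\nabla^2U)(\nabla\psi)H+S,\qquad S_{ab}=\tr\left(H^{-1}\partial_aH\,H^{-1}\partial_bH\right).
\]
At a given point, choose orthonormal coordinates in which $H$ is diagonal, with entries $h_1,\dots,h_n$. Since the third derivatives $\psi_{abc}$ are symmetric,
\[
\tr(HS)=\sum_{a,b,c}\psi_{abc}^2\,\frac{h_a^2+h_b^2+h_c^2}{3h_ah_bh_c}
\ \ge\ \sum_{a,b,c}\psi_{abc}^2\,\frac{h_ah_b+h_bh_c+h_ch_a}{3h_ah_bh_c}=\Gamma(H).
\]
As $U$ is convex, we obtain
\begin{equation}\label{bochner}
\tfrac12L\|H\|_\HS^2=\tr(H\,LH)+\Gamma(H)\ge-\|H\|_\HS^2+2\Gamma(H).
\end{equation}

To integrate \eqref{bochner}, let $\chi_k=\zeta(\psi/k)$, where $0\le\zeta\le1$ is smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. The function $L\psi=n-\langle(\nabla U)(\nabla\psi),\nabla\psi\rangle$ is bounded. With $G_k(t)=k^{-2}\int_t^\infty\zeta'(v/k)^2\de v=O(1/k)$, the function $G_k(\psi)$ has compact support, and
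\[
\int\Gamma(\chi_k)\,\de m=\int G_k(\psi)\,L\psi\,\de m\to0 .
\]
Multiplying \eqref{bochner} by $\chi_k^2$ and integrating by parts, we find that $I_k=\int\chi_k^2\,\Gamma(H)\,\de m$ satisfies
\[
2I_k\le\int\|H\|_\HS^2\,\de m+2\sup\|H\|_\HS\left(\int\Gamma(\chi_k)\,\de m\right)^{\frac12}I_k^{\frac12}.
\]
Hence $\int\Gamma(H)\,\de m\le\frac12\int\|H\|_\HS^2\,\de m$. On the other hand, the Brascamp--Lieb inequality $\Var_m[g]\le\int\Gamma(g)\,\de m$ \cite{BL}, applied to each entry of $H$, gives
\[
\int\|H\|_\HS^2\,\de m-\|K_Z\|_\HS^2\le\int\Gamma(H)\,\de m .
\]
The last two inequalities yield \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the law of $X$. By (b), $Y$ is square integrable and $\E Y=\E X$. By (c), it follows that $\varphi\in\mathcal H(\mu)$ and $\E[\nabla\varphi(X)]=0$.

Let $u_1,\dots,u_n\in\mathcal H(\mu)$. These functions belong to $\mathcal H(P_{X|Y=y})$ for almost every $y$. We use in turn (c), then (b), then Lemma~\ref{stein} for the conditional laws, which is allowed by (a):
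\begin{align*}
\sum_i\E\left[\partial_i\varphi(X)u_i(X)\right]
&=2\sum_i\E\left[(X_i-Y_i)u_i(X)\right]\\
&=2\,\E\sum_i\Cov\big(X_i,u_i(X)\,\big|\,Y\big)\\
&\le2\sqrt2\;\E\left[\|K_{X|Y}\|_\HS\Big(\sum_i\E\big[|\nabla u_i(X)|^2\,\big|\,Y\big]\Big)^{\frac12}\right]\\
&\le\left(8\,\E\|K_{X|Y}\|_\HS^2\right)^{\frac12}\Big(\sum_i\E|\nabla u_i(X)|^2\Big)^{\frac12}.
\end{align*}
Taking the supremum over $u_1,\dots,u_n$ gives $\sum_i\|\partial_i\varphi\|_{H^{-1}(\mu)}^2\le8\,\E\|K_{X|Y}\|_\HS^2$. We conclude by Lemma~\ref{BK}.
\end{proof}

\section{New bounds on the rate-dispersion}
\label{sec:disp}

We first recall why the minimum in \eqref{dual} is attained. For each $x$, the map $q\mapsto j_q(x)\in[0,\infty]$ is continuous on the vaguely compact set of sub-probability measures. By Fatou's lemma, $\E[j_q(X)]$ has a minimizer on this set. Its mass is $1$, since otherwise rescaling would lower the value.

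Differentiating along $(1-t)q+t\delta_y$ at $t=0^+$, by monotone convergence, gives Csisz\'ar's condition \cite{Csiszar}:
\begin{equation}\label{KKT}
c(y)\triangleq\E\left[e^{j(X)-\lambda|X-y|^2}\right]\le1\qquad\text{for all }y\in\R^n .
\end{equation}
Since $\int c\,\de q=1$, we have $c=1$ $q$-almost everywhere. Hence the output $Y$ of the channel \eqref{test} has law $q$, and given $Y=y$, the vector $X$ has density $f_X(x)e^{j(x)-\lambda|x-y|^2}$.

\begin{proof}[Proof of Theorem \ref{dispersion}]
We verify the hypotheses of Theorem~\ref{main} for $\varphi=j/\lambda$. The function
\[
\Lambda(x)=\lambda|x|^2-j(x)=\log\int e^{2\lambda\langle x,y\rangle-\lambda|y|^2}q(\de y)
\]
is finite, smooth and convex, and $\nabla\Lambda(x)=2\lambda\,\E[Y|X=x]$. This gives (c). The conditional density of $X$ given $Y=y$ is proportional to $f_X(x)e^{-\Lambda(x)+2\lambda\langle x,y\rangle}$, which is log-concave. This gives (a).

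Next, let $c(y)=1$. The inequality $c(y+v)\le1$ can be rewritten as
\[
\E\left[e^{2\lambda\langle v,X-y\rangle}\,\Big|\,Y=y\right]\le e^{\lambda|v|^2},\qquad v\in\R^n .
\]
Expanding at $v=0$, the first-order terms give (b), and the second-order terms give
\begin{equation}\label{rose}
K_{X|Y}\preceq\frac1{2\lambda}I_n ,
\end{equation}
which is Rose's stability criterion \cite{Rose}. Finally, $q$ has finite second moment by (b), and $0\le j(x)\le\lambda\int|x-y|^2q(\de y)$ by Jensen's inequality. Thus $j(X)$ is square integrable.

By Theorem~\ref{main} and \eqref{rose},
\[
\Var[j(X)]\le8\lambda^2\,\E\|K_{X|Y}\|_\HS^2\le4\lambda\,\E\tr K_{X|Y}=4\lambda D_\lambda .
\]
The matrix $\E K_{X|Y}$ is dominated by both $K_X$ and $\frac1{2\lambda}I_n$. Computing its trace in an eigenbasis of $K_X$ gives $D_\lambda\le\sum_i\min\{\sigma_i^2,\frac1{2\lambda}\}$, and \eqref{eq:disp} follows.

Now let the coordinates of $X$ be independent standard exponentials. Integration by parts gives $\Cov(X_i,j(X))=\E[X_i\partial_ij(X)]$. Hence, by (b) and (c),
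\[
\Cov\Big(\sum_iX_i,\ j(X)\Big)=2\lambda\,\E\langle X,X-Y\rangle=2\lambda D_\lambda ,
\]
so that $\Var[j(X)]\ge(2\lambda D_\lambda)^2/n$. The Shannon lower bound is tight at high resolution \cite{LZ}, which gives $F(\lambda)=h(X)+\frac n2\log\frac\lambda\pi+o(1)$ as $\lambda\to\infty$. For $a>1$, the channel \eqref{test} shows that $F(a\lambda)\le F(\lambda)+(a-1)\lambda D_\lambda$. Therefore $\liminf_{\lambda\to\infty}2\lambda D_\lambda\ge n\frac{\log a}{a-1}$, and we let $a\downarrow1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
We use the converse argument of \cite{Kont,KV}. We may assume that $R_X(D)>0$. By convexity, there is $\lambda>0$ with $F(\lambda)=R_X(D)+\lambda D$.

Let $\mathcal C$ be a set of $M$ points with $\Prob[\dist(X,\mathcal C)^2\le D]\ge\delta$. Put $\gamma=\log\frac2\delta$ and $t=R_X(D)-\log M-\gamma$. If $t\le0$ there is nothing to prove. Otherwise, by \eqref{KKT},
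\[
\Prob\left[\dist(X,\mathcal C)^2\le D,\ j(X)>F(\lambda)-t\right]\le e^{\lambda D-F(\lambda)+t}\sum_{y\in\mathcal C}c(y)\le e^{-\gamma}=\frac\delta2 .
\]
Hence $\frac\delta2\le\Prob[j(X)\le F(\lambda)-t]\le2n/t^2$, by Chebyshev's inequality and Theorem~\ref{dispersion}. That is, $t\le2\sqrt{n/\delta}$.
\end{proof}

\section{A dimension-free threshold for fixed-length codes}
\label{sec:thr}

An optimal fixed-rate quantizer may have rare, very large cells, which spoil the right side of \eqref{eq:main}. We therefore use a softer rate constraint, under which any single cell can be split at a controlled price. It is an exponential cost on the code length, as in Campbell's coding theorem \cite{Campbell} and in quantization under a R\'enyi entropy constraint \cite{KrL}.

Fix an integer $M\ge1$ and $\rho\in(0,\frac1{128}]$. A \emph{weighted codebook} is a finite list of pairs $(c_k,q_k)$, with $c_k\in\R^n$, $q_k\ge0$ and $\sum_kq_k\le1$. For $s>0$, its \emph{cost} is the function $\varphi$ in \eqref{laguerre} with offsets
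\begin{equation}
w_k=s\,(Mq_k)^{-\rho}\in(0,\infty].
\end{equation}
We write $\varphi$ for $\varphi(X)$, and $w$ for the offset of the cell containing $X$. Define
\begin{equation}
\Phi(s)\triangleq\inf\E\varphi,\qquad\Delta(s)\triangleq\Phi(s)-\Phi(s/2),
\end{equation}
where the infimum is over all weighted codebooks. Evaluating a given codebook at $s/2$ in place of $s$ shows that
\begin{equation}\label{half}
\Phi(s/2)\le\E\varphi-\tfrac12\E w .
\end{equation}
Since $w\ge sM^{-\rho}$, it follows that $0<\Delta(s)\le\Phi(s)$. Note also that halving a weight multiplies the offset by $2^\rho\le1+\rho$.

\begin{lemma}\label{good}
Let $X$ be log-concave with bounded support. For every $s>0$ there is a weighted codebook such that
\begin{equation}\label{eq:good}
\E\varphi\le\Phi(s)+\rho\Delta(s),\qquad\E w\le3\Delta(s),\qquad\Var[\varphi]\le600\,\rho\,\Phi(s)\Delta(s).
\end{equation}
\end{lemma}

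\begin{proof}
Let the support lie in a closed ball of radius $r$. For $\kappa>0$, minimize $\E\varphi+\kappa N$ over weighted codebooks, where $N$ is the length of the list. A minimizer exists. Indeed, only finitely many values of $N$ are relevant, projecting the points $c_k$ onto the ball does not increase the cost, and for fixed $N$ the objective is lower semicontinuous by Fatou's lemma. As $\kappa\downarrow0$ the minimum tends to $\Phi(s)$, so
\begin{equation}\label{kappa}
\E\varphi\to\Phi(s)\quad\text{and}\quad\kappa N\to0 .
\end{equation}

In a minimizer, each cell has probability $p_k>0$, since otherwise it could be deleted. Each $c_k$ is the centroid of its cell, since otherwise it could be moved there. Let $K_k$ be the covariance matrix of $X$ given the $k$-th cell, and let $\theta$ be a unit eigenvector for its largest eigenvalue.

Given that cell, $\xi=\langle X-c_k,\theta\rangle$ is centered and log-concave. Let $m$ be the conditional mean of $|\xi|$. The moment comparison $\|\xi\|_2\le2\sqrt2\,\|\xi\|_1$ of \cite{MK} gives $\|K_k\|_{\rm op}\le8m^2$. Replace $(c_k,q_k)$ by the two pairs $(c_k\pm m\theta,q_k/2)$, and assign the points of the cell according to the sign of $\xi$. On this cell, the mean squared error decreases by $m^2$ and the offset increases by at most $\rho w_k$. By minimality, $p_km^2\le p_k\rho w_k+\kappa$. Therefore,
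\begin{equation}
\|K_k\|_{\rm op}\le8\left(\rho w_k+\frac\kappa{p_k}\right).
\end{equation}

We now apply Corollary~\ref{lloyd}. We have $\tr K_k\le r^2$, and $\tr K_k$ is at most the conditional mean of $\varphi$ on the $k$-th cell. Hence,
\begin{equation}\label{selfbound}
\Var[\varphi]\le8\sum_kp_k\|K_k\|_{\rm op}\tr K_k\le64\rho\,\E[w\varphi]+64\kappa Nr^2 .
\end{equation}
All these quantities are finite, since $\varphi$ is bounded on the support. As $0\le w\le\varphi$,
\[
\E[w\varphi]\le\E w\,\E\varphi+\sqrt{\E[w^2]\Var[\varphi]}\le\E w\,\E\varphi+\tfrac12\E[w\varphi]+\tfrac12\Var[\varphi].
\]
Thus $\E[w\varphi]\le2\,\E w\,\E\varphi+\Var[\varphi]$. Inserting this in \eqref{selfbound} and using $64\rho\le\frac12$, we get
\[
\Var[\varphi]\le256\rho\,\E w\,\E\varphi+128\kappa Nr^2 .
\]
By \eqref{half} and \eqref{kappa}, $\E w\le2\Delta(s)+o(1)$ as $\kappa\downarrow0$. Since $\Delta(s)>0$, all three bounds in \eqref{eq:good} hold for $\kappa$ small enough.
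\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $\mathcal C$ be a set of $M$ points with $\Prob[\dist(X,\mathcal C)^2\le D]\ge\delta$. We first assume that $X$ has bounded support, and we set
\begin{equation}
\rho=\frac{\delta\eta}{14700},\qquad b=\frac{\eta D}6 .
\end{equation}

1) \emph{A code that succeeds with probability $\delta$ bounds $\Phi$.} Let $0<s\le2b$, take the codebook of Lemma~\ref{good}, and put $u=\sqrt{\rho\Phi(s)\Delta(s)/\delta}$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\Prob\left[|\varphi-\E\varphi|>\sqrt{1200}\,u\right]\le\frac\delta2 .
\end{equation}
Form a new weighted codebook by halving all weights and adding the points of $\mathcal C$, each with weight $\frac1{2M}$. Its cost is at most $\min\{\varphi,\dist(X,\mathcal C)^2+2s\}+\rho w$, and its mean cost is at least $\Phi(s)$. Hence,
\[
\E\left(\varphi-\dist(X,\mathcal C)^2-2s\right)^+\le\E\varphi-\Phi(s)+\rho\,\E w\le4\rho\Delta(s).
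\]
By \eqref{cheb}, with probability at least $\frac\delta2$ the expression in parentheses is at least $\Phi(s)-\sqrt{1200}\,u-D-2s$. Consequently,
\[
\Phi(s)\le D+2s+\sqrt{1200}\,u+\frac{8\rho\Delta(s)}\delta .
\]
Since $\sqrt{\rho/\delta}<0.006$ and $\Delta(s)\le\Phi(s)$, we have $\rho\Delta(s)/\delta\le0.006\,u$ and $u\le0.006\,\Phi(s)$. It follows that
\[
\Phi(s)\le D+2s+35u\le\tfrac43D+\tfrac14\Phi(s).
\]
In particular $\Phi(s)\le2D$, so that $35u\le\sqrt{b\Delta(s)}$. Using \eqref{cheb} once more, we conclude that for every $0<s\le2b$,
\begin{gather}
\Phi(s)\le D+4b+\sqrt{b\Delta(s)},\label{A}\\
\Prob\left[\varphi\le\Phi(s)+\sqrt{b\Delta(s)}\right]\ge1-\frac\delta2 .\label{B}
\end{gather}

2) \emph{Choice of $s$.} We claim that $\Phi(b)\le D+5b$. Let $x=\Phi(2b)-D-4b$. If $x\le b$, the claim follows from $\Phi(b)\le\Phi(2b)$. If $x>b$, then \eqref{A} gives $\Delta(2b)\ge x^2/b>x$, so $\Phi(b)<D+4b$.

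For $i\ge0$, put $s_i=2^{-i}b$ and $z_i=D+6b-\Phi(s_i)$. Then
\[
b\le z_i\le D+6b\le\frac{9b}\eta,\qquad\Delta(s_i)=z_{i+1}-z_i .
\]
Whenever $\sqrt{b\Delta(s_i)}>z_i$, we have $z_{i+1}>z_i+z_i^2/b\ge2z_i$. Therefore there is a first index $i$ with $\sqrt{b\Delta(s_i)}\le z_i$, and it satisfies $2^i\le9/\eta$. For $s=s_i$, inequality \eqref{B} gives
\[
\Prob\left[\varphi\le(1+\eta)D\right]\ge1-\frac\delta2 .
\]

3) \emph{Counting codewords.} On the event $\varphi\le(1+\eta)D$, the selected pair $(c_k,q_k)$ satisfies both $|X-c_k|^2\le(1+\eta)D$ and
\[
(Mq_k)^{-\rho}\le\frac{(1+\eta)D}{s_i}\le\frac{81}{\eta^2}.
\]
Since $\sum_kq_k\le1$, at most $M(9/\eta)^{2/\rho}$ pairs satisfy the last inequality. Their points form a code that meets distortion $(1+\eta)D$ with probability at least $1-\frac\delta2$.

For general $X$, condition on a ball of probability at least $1-\frac\delta2$. The conditional law is log-concave, and under it $\mathcal C$ succeeds with probability at least $\frac\delta2$. The above, with $\frac\delta2$ in place of $\delta$, gives a code of size at most $M(9/\eta)^{58800/(\delta\eta)}$ whose failure probability under the original law is at most $\frac\delta2+\frac\delta4$.
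\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
By Theorem~\ref{threshold} and \eqref{rogers} with $r=\sqrt{1+\eta}$, the difference is at most
\[
\frac{C_0}{\delta\eta}\log\frac9\eta+\frac{n\eta}2+C\log(2n).
\]
We take $\eta=\min\big\{\frac12,\sqrt{\log(2n)/(\delta n)}\big\}$, and note that $\log\frac9\eta\le C\log(2n)$.
\end{proof}

\section{Proof of the source coding theorem}
\label{sec:coding}

\begin{proof}[Proof of Theorem \ref{coding}]
The lower bound follows from Corollary~\ref{converse}, since $R_X(D)+\lambda D\ge F(\lambda)$.

For the upper bound, let $Y$ be the output of the channel \eqref{test}, and put $\ell=n^{2/3}\log^{1/3}(2n)\le n$. By Theorem~\ref{dispersion}, $\Var[j(X)]\le2n$ and $\lambda\,\E|X-Y|^2\le\frac n2$. Hence, with probability at least $\frac12$, we have both $j(X)\le F(\lambda)+\sqrt{8n}$ and $\lambda|X-Y|^2<2n$. By the pigeonhole principle, there is an integer $i\ge0$ such that
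\[
A=\left\{(x,y)\colon j(x)\le F(\lambda)+\sqrt{8n},\ \ i\ell\le\lambda|x-y|^2<(i+1)\ell\right\}
\]
has probability $p\ge\frac\ell{6n}$ under the law of $(X,Y)$.

On $A$, the density of this law with respect to $P_X\otimes q$ is at most $e^a$, where $a=F(\lambda)+\sqrt{8n}-i\ell$. In particular $p\le e^a$, and for every $x$,
\[
q\{y\colon(x,y)\in A\}\ge e^{-a}\pi(x),\qquad\pi(x)\triangleq\Prob[(X,Y)\in A\,|\,X=x].
\]
Draw $M=\lceil e^a\rceil\le2e^a/p$ codewords independently from $q$. The probability that one of them lies within squared distance $D_0=(i+1)\ell/\lambda$ of $x$ is at least $1-e^{-\pi(x)}\ge\pi(x)/2$. Thus some codebook of size $M$ meets distortion $D_0$ with probability at least $p/2$, and
\[
\log M+\lambda D_0\le F(\lambda)+\sqrt{8n}+\ell+\log\frac2p .
\]
Corollary~\ref{strong} with $\delta=\min\{\eps,\frac\ell{12n}\}$ gives $\log M^\star(D_0,\eps)\le\log M+C_\eps\ell$. This proves \eqref{eq:coding}.

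The last assertion follows by Legendre duality, because $R_X$ and $\log M^\star(\cdot,\eps)$ are finite, nonnegative and non-increasing on $(0,\infty)$, and $R_X$ is convex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Corollary~\ref{converse} gives the lower bound. For the upper bound, let $-\lambda$ be a subgradient of $r$ at $d$. Since $r$ is non-increasing and strictly convex, $\lambda>0$. Denote $r_n(t)=\frac1nR_{X^{(n)}}(nt)$. By Theorem~\ref{coding}, there are $d_n>0$ such that
\begin{equation}\label{dn}
\frac1n\log M^\star_{X^{(n)}}(nd_n,\eps)+\lambda d_n\le r(d)+\lambda d+o(1).
\end{equation}
By Corollary~\ref{converse}, $r_n(d_n)+\lambda d_n$ obeys the same bound. The functions $t\mapsto r_n(t)+\lambda t$ are convex, and near $d$ they converge to a function with a strict minimum at $d$. Hence $d_n\to d$. By \eqref{rogers}, passing from distortion $nd_n$ to distortion $nd$ costs $o(n)$ nats, and \eqref{dn} gives the result.
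\end{proof}

\section{Conclusions}

The bounds of \cite{MK} and their successors show that the rate-distortion function of a log-concave source is close to that of a Gaussian source. We have shown that log-concavity also supplies the concentration that makes such bounds operational. The variance bound \eqref{eq:main} leads to the dispersion bound \eqref{eq:disp}, to the dimension-free threshold \eqref{eq:thr}, and to the coding theorem \eqref{eq:coding}.

Several questions remain. The best constant in $V\le Cn$ lies between $1$ and $2$, and \eqref{varentropy} suggests that it is $1$. Our bounds are based on variances, so their dependence on the excess-distortion probability is only polynomial. We do not know whether $\log M^\star(\cdot,\eps)$ is always convex up to $o(n)$, which would remove the envelope from Theorem~\ref{coding}. Finally, the proofs use the squared-error distortion to obtain convex cells and log-concave conditional laws. Other distortion measures, and channels with log-concave noise, seem to require a different argument.

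\begin{thebibliography}{99}\small

\bibitem{BK} F. Barthe and B. Klartag, ``Spectral gaps, symmetries and log-concave perturbations,'' \emph{Bull. Hellenic Math. Soc.}, vol. 64, 2020.

\bibitem{BB} R. J. Berman and B. Berndtsson, ``Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties,'' \emph{Ann. Fac. Sci. Toulouse Math.}, vol. 22, 2013.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, ``Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture,'' arXiv:2610.05474, 2026.

\bibitem{BM} S. Bobkov and M. Madiman, ``Concentration of the information in data with log-concave distributions,'' \emph{Ann. Probab.}, vol. 39, 2011.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol. 22, 1976.

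\bibitem{Campbell} L. L. Campbell, ``A coding theorem and R\'enyi's entropy,'' \emph{Inform. Control}, vol. 8, 1965.

\bibitem{CK} Y. Chen and B. Klartag, ``Digesting the proof of the sharp thin-shell inequality,'' arXiv:2607.23307, 2026.

\bibitem{CEK} D. Cordero-Erausquin and B. Klartag, ``Moment measures,'' \emph{J. Funct. Anal.}, vol. 268, 2015.

\bibitem{Csiszar} I. Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol. 9, 1974.

\bibitem{Fathi} M. Fathi, ``Stein kernels and moment maps,'' \emph{Ann. Probab.}, vol. 47, 2019.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, ``Optimal concentration of information content for log-concave densities,'' in \emph{High Dimensional Probability VII}, Birkh\"auser, 2016.

\bibitem{IK} A. Ingber and Y. Kochman, ``The dispersion of lossy source coding,'' in \emph{Proc. Data Compression Conference}, 2011.

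\bibitem{Kieffer} J. C. Kieffer, ``Strong converses in source coding relative to a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.

\bibitem{KM} C. Kipp and E. Milman, ``A simple proof of the Slicing Theorem via Gaussian transport,'' arXiv:2611.41211, 2026.

\bibitem{K09} B. Klartag, ``A Berry--Esseen type inequality for convex bodies with an unconditional basis,'' \emph{Probab. Theory Related Fields}, vol. 145, 2009.

\bibitem{K14} B. Klartag, ``Logarithmically-concave moment measures I,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, Springer, 2014.

\bibitem{KL} B. Klartag and J. Lehec, ``Affirmative resolution of Bourgain's slicing problem using Guan's bound,'' arXiv:2412.15044, 2024.

\bibitem{KLthin} B. Klartag and J. Lehec, ``Thin-shell bounds via parallel coupling,'' preprint, 2025.

\bibitem{Kont} I. Kontoyiannis, ``Pointwise redundancy in lossy data compression and universal lossy data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.

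\bibitem{KV} V. Kostina and S. Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.

\bibitem{KrL} W. Kreitmeier and T. Linder, ``High-resolution scalar quantization with R\'enyi entropy constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{Letwin} B. Letwin, ``The KLS constant is $O(\log^{1/4}n)$,'' arXiv:2607.24164, 2026.

\bibitem{LZ} T. Linder and R. Zamir, ``On the asymptotic tightness of the Shannon lower bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.

\bibitem{MNT} M. Madiman, P. Nayar and T. Tkocz, ``Sharp moment-entropy inequalities and capacity bounds for symmetric log-concave distributions,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.

\bibitem{MK} A. Marsiglietti and V. Kostina, ``A lower bound on the differential entropy of log-concave random vectors with applications,'' arXiv:1704.07766, 2017.

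\bibitem{MNR} J. Melbourne, P. Nayar and C. Roberto, ``Minimum entropy of a log-concave variable with fixed variance,'' \emph{Probab. Theory Related Fields}, 2025.

\bibitem{Nguyen} V. H. Nguyen, ``Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem,'' \emph{J. Funct. Anal.}, vol. 266, 2014.

\bibitem{OAI} OpenAI, ``A sharp entropy bound and the simplex inequality for isotropic constants,'' preprint, github.com/openai/math, October 2026.

\bibitem{Rogers} C. A. Rogers, ``Covering a sphere with spheres,'' \emph{Mathematika}, vol. 10, 1963.

\bibitem{Rose} K. Rose, ``A mapping approach to rate-distortion computation and analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.

\bibitem{TK} P. Tian and V. Kostina, ``The dispersion of the Gauss--Markov source,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.

\bibitem{Wang} L. Wang, \emph{Heat capacity bound, energy fluctuations and convexity}, Ph.D. thesis, Yale University, 2014.

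\end{thebibliography}

\end{document}
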